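\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
Smooth solutions of the heterotic $G_2$ system with positive $\alpha'$, non-closed flux, non-flat $SU(2)$ instanton and non-constant dilaton are constructed on every $S^3$-bundle over $S^4$ with non-zero Euler class. For a given $\alpha'$, each of these manifolds carries infinitely many solutions, distinguished by their non-zero cosmological constants. The family contains all Milnor spheres, hence ten of the fourteen exotic $7$-spheres, and on them the solutions are given by elementary functions. The product of each solution with a line solves the Strominger system and the heterotic equations of motion in dimension 8.
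\end{abstract}

\title[Heterotic string solutions on the Milnor spheres]{The Milnor spheres and heterotic string solutions with non-constant dilaton in dimensions 7 and 8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We study which compact $7$-manifolds carry supersymmetric heterotic backgrounds with flux and non-constant dilaton. We show that exotic spheres do, and we write the fields on them in closed form.

A heterotic background on a manifold $M$ consists of a metric $g$, a $3$-form $T$, a function $f$ (twice the dilaton), a gauge connection with curvature $F^A$ and a metric connection $\nabla$ on $TM$ with curvature $R$. Put $\nabla^\pm=\nabla^g\pm\frac12T$. The \emph{Strominger system} \cite{Str} asks for a non-zero spinor $\epsilon$ with
\begin{equation}\label{sup}
\nabla^+\epsilon=0,\qquad (df+T)\cdot\epsilon=0,\qquad F^A\cdot\epsilon=0,
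\end{equation}
and for the anomaly cancellation condition
\begin{equation}\label{anom}
dT=\frac{\alpha'}{4}\Big(\Tr(R\wedge R)-\Tr(F^A\wedge F^A)\Big).
\end{equation}
The physical sign is $\alpha'>0$. In dimensions $5$ to $8$, a solution satisfies the heterotic equations of motion exactly when $R$ is an instanton, $R\cdot\epsilon=0$ \cite{Iv}. In dimension seven one may replace the second equation in \eqref{sup} by $(df+T)\cdot\epsilon=\pm\lambda\epsilon$ with $\lambda$ constant. Together with the instanton condition on $R$ this gives the \emph{heterotic $G_2$ system} \cite{OLS,CGT}. The three remaining dimensions form Minkowski space if $\lambda=0$ and anti-de Sitter space otherwise.

The first compact solutions with flux in dimension seven were nilmanifolds with constant dilaton \cite{FIUV}. Fern\'andez, Ivanov, Ugarte and Vassilev \cite{FIUVas} made the dilaton non-constant on the quaternionic Heisenberg group, at the price of compactness. Compact solutions are now known on $\mathbb T^3$-bundles over K3 surfaces \cite{CGT} and K3 orbifolds \cite{FGM}, and on the standard $S^7$ and other manifolds of $3$-Sasakian type \cite{OG,GS,BFM}. Contact Calabi--Yau manifolds are treated in \cite{LS}, with $R$ an approximate instanton, and large volume solutions near torsion-free $G_2$-structures are obtained in \cite{LV}.

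To our knowledge no solution was known on an exotic sphere. Physicists have been interested in these manifolds since \cite{Wi}; see \cite{BCS} for recent work on the Gromoll--Meyer sphere with a view to supergravity. Every homotopy $7$-sphere has Sasaki--Einstein metrics \cite{BGK}, and hence nearly parallel $G_2$-structures. These metrics are not explicit, and we know of no instantons for them that satisfy \eqref{anom}.

Our main result, Theorem \ref{t:main}, solves the heterotic $G_2$ system with any $\alpha'>0$ on the total space of every linear $S^3$-bundle over $S^4$ with non-zero Euler class. The dilaton is non-constant, the flux is not closed and the gauge field is a non-flat $SU(2)$ instanton. Each of these manifolds carries infinitely many solutions with the same $\alpha'$ and different values of $\lambda$.

The bundles with Euler number one are the Milnor spheres \cite{Mi}. In Section \ref{s:spheres} we show that on them all fields are elementary functions and $\nabla$ may be taken flat. There we also pass to complete solutions of the Strominger system in dimension eight.

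The result has three limitations. The constant $\lambda$ is never zero. The connection $\nabla$ is an exact instanton, as the equations of motion require, but it is not the connection $\nabla^-$ used in \cite{FIUVas}. Finally, four of the fourteen unoriented exotic $7$-spheres are not $S^3$-bundles over $S^4$ \cite{EK}, and we do not treat them.

The construction imitates the description of the Gromoll--Meyer sphere as a two-sided quotient of $Sp(2)$ \cite{GM}. We replace $Sp(2)$ by a $10$-manifold of cohomogeneity one with a closed $3$-form. We divide it by an $SU(2)$ whose generators are sums of vector fields parallel for the two torsion connections. The difference of the squared lengths of these fields becomes $\alpha'$, and supersymmetry reduces to one first order ordinary differential equation. Quotients of this kind come from the coset models of string theory; geometric versions are developed in \cite{BCG,BH,SV}. We take from \cite{ADG} the idea of writing the Killing spinor equations as an involutivity condition together with a moment map condition. Our solutions have two parallel spinors, so they belong to the class of backgrounds with four supersymmetries described in \cite{BGP}.

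\medskip
\noindent\textbf{Conventions.} For a metric connection with curvature forms $\Omega^i_j$ we put $\Tr(\Omega\wedge\Omega)=\sum_{i<j}\Omega^i_j\wedge\Omega^i_j$, as in \cite{FIUVas}. Clifford multiplication satisfies $X\cdot X=-|X|^2$. We regard $SU(2)$ as the unit quaternions. The basis $(e_1,e_2,e_3)=\frac12(\mathbf i,\mathbf j,\mathbf k)$ of $\su(2)$ is declared orthonormal, and $[e_a,e_b]=\varepsilon_{abc}e_c$. Repeated indices $a,b,c$ are summed. The element $E=(e_1-ie_2)/\sqrt2$ satisfies $[e_3,E]=iE$ and $[E,\bar E]=ie_3$. Inner products are extended complex bilinearly.

\section{The Killing spinor equations and the quotient model}

\subsection{Dimension 7}

A unit spinor in dimension seven determines a $G_2$-structure $\varphi$. By \cite{FI1}, $\varphi$ is parallel for a connection $\nabla^+$ with skew-symmetric torsion if and only if $d*\varphi=\theta\wedge*\varphi$, where $\theta$ is the Lee form. The connection is then unique, and
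\begin{equation}\label{torsion}
T=\tfrac16(d\varphi,*\varphi)\,\varphi-*d\varphi+*(\theta\wedge\varphi).
\end{equation}
Put $\lambda=(T,\varphi)=\frac16(d\varphi,*\varphi)$. The torsion acts on the spinor by \cite{FI2}
\begin{equation}\label{Taction}
(\theta+T)\cdot\epsilon=\pm\lambda\epsilon,
\end{equation}
where the sign depends on the choice of Clifford module. Thus the heterotic $G_2$ system consists of \eqref{anom} and
\begin{equation}\label{g2sys}
d(e^{-f}*\varphi)=0,\qquad \lambda=const,\qquad F^A\wedge*\varphi=0,\qquad R\wedge*\varphi=0.
\end{equation}
The last two equations say that the curvature $2$-forms lie in $\mathfrak g_2\subset\Lambda^2$.

Our $G_2$-structures come from $SU(3)$-structures. An \emph{$SU(3)$-structure} on a Euclidean vector bundle $\m$ of rank $7$ consists of a unit section $\xi$, an isotropic subbundle $\cL\subset\xi^\perp\otimes\C$ of rank $3$, and a unit section $\Theta$ of $\Lambda^3\cL$. For a unitary frame $z_0,z_1,z_2$ of $\cL$ put $\Pi=-i\sum z_j\wedge\bar z_j$. Then
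\begin{equation}\label{phi}
\varphi^\sharp=\xi\wedge\Pi+2\sqrt2\,\mathrm{Re}\,\Theta
\end{equation}
is metrically dual to a $G_2$ $3$-form $\varphi$, and $\su(3)\subset\mathfrak g_2$.

\subsection{From dimension 10 to dimension 7}

Let $(P,g_P)$ be a Riemannian $10$-manifold with a closed $3$-form $H$, and let $\tilde\nabla^\pm$ be the metric connections with torsion $\pm H$.

\begin{prop}\label{p:quot}
Let $U_a,W_a$, $a=1,2,3$, be vector fields on $P$ with
\begin{gather*}
[U_a,U_b]=\varepsilon_{abc}U_c,\qquad [W_a,W_b]=\varepsilon_{abc}W_c,\qquad [U_a,W_b]=0,\\
\tilde\nabla^+U_a=0,\qquad\tilde\nabla^-W_a=0,\qquad g_P(U_a,U_b)=\kappa_0\delta_{ab},\qquad g_P(W_a,W_b)=\kappa_1\delta_{ab},
\end{gather*}
where $\kappa_0>\kappa_1$. Suppose that the fields $K_a=U_a+W_a$ generate a free action of $SU(2)$ with quotient $M$. Suppose also that $\m=\{U_1,U_2,U_3\}^\perp$ has a $\tilde\nabla^+$-parallel $SU(3)$-structure which is invariant under all $U_a$ and $W_a$. Then:
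\begin{enumerate}
\item[a)] $\m$ is the horizontal distribution of a connection $A$ on $P\to M$, whose curvature forms $F^a$ lie in $\su(3)$;
\item[b)] the $SU(3)$-structure induced on $TM$ is parallel for a metric connection with skew-symmetric torsion $T$;
\item[c)] $dT=-(\kappa_0-\kappa_1)\,F^a\wedge F^a$.
\end{enumerate}
\end{prop}

\begin{proof}
The fields $U_a$ and $W_a$ are Killing, and
\begin{equation}\label{dU}
dU_a^\flat=U_a\lrcorner H,\qquad dW_a^\flat=-W_a\lrcorner H.
\end{equation}
Hence they preserve $g_P$, $H$ and $\m$. For $x\in\R^3$ we have $g_P(x^aU_a,x^bK_b)\ge(\kappa_0-\sqrt{\kappa_0\kappa_1})|x|^2$, so the matrix $g_P(U_a,K_b)$ is invertible. Therefore $\m$ is the kernel of a connection form $A$, and $U_a^\flat=g_P(U_a,K_b)A^b$. Differentiating and restricting to $\m$ gives
\[
(U_a\lrcorner H)|_\m=g_P(U_a,K_b)F^b.
\]
As an endomorphism, $U_a\lrcorner H$ equals $\tilde\nabla^+_{U_a}-L_{U_a}$, which annihilates the $SU(3)$-structure. This proves a).

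Identify vector fields on $M$ with invariant sections $X,Y,Z$ of $\m$, and define
\[
g(\nabla^+_XY,Z)=g_P(\tilde\nabla^+_XY,Z)-W_a^\flat(X)F^a(Y,Z).
\]
By a) this connection preserves the $SU(3)$-structure. The Lie bracket on $M$ corresponds to $[X,Y]+F^a(X,Y)K_a$, and $g_P(K_a,Z)=W_a^\flat(Z)$. Hence the torsion is
\[
H(X,Y,Z)-W_a^\flat(X)F^a(Y,Z)+W_a^\flat(Y)F^a(X,Z)-W_a^\flat(Z)F^a(X,Y).
\]
This is the $3$-form $T=(H-W_a^\flat\wedge F^a)|_\m$, which proves b).

Put $\mu_a=U_a^\flat-W_a^\flat$. Then $T$ is the horizontal part of the invariant form $\beta=H+\mu_a\wedge F^a$. Every invariant form satisfies $d(\beta_{hor})=(d\beta-F^b\wedge K_b\lrcorner\beta)_{hor}$. We have $dH=0$, $(dF^a)_{hor}=0$, and $d\mu_a=K_a\lrcorner H$ by \eqref{dU}. Therefore $dT=-\mu_a(K_b)F^a\wedge F^b$. The symmetric part of $\mu_a(K_b)$ is $(\kappa_0-\kappa_1)\delta_{ab}$, and c) follows.
\end{proof}

\subsection{The Courant bracket}

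We will obtain $g_P$ and $H$ from a frame, so that $dH=0$ holds by construction. Let $H_0$ be a closed $3$-form on $P$ and let $\pi:TP\oplus T^*P\to TP$ be the projection. Put
\[
\la X+\alpha,Y+\beta\ra=\tfrac12\big(\alpha(Y)+\beta(X)\big),\qquad
[X+\alpha,Y+\beta]=[X,Y]+L_X\beta-Y\lrcorner d\alpha+H_0(X,Y,\cdot).
\]
If $d\alpha=X\lrcorner H_0$, then $[X+\alpha,\cdot\,]=L_X$. For all sections $p,q$ the operator $[p,\cdot\,]$ preserves the pairing, and
\begin{equation}\label{leibniz}
[p,q]+[q,p]=2d\la p,q\ra,\qquad [up,q]=u[p,q]-(\pi(q)u)\,p+2\la p,q\ra du
\end{equation}
for every function $u$.

Let $C_+$ be a positive definite subbundle of rank $\dim P$, and let $C_-=C_+^\perp$. Then $C_\pm$ is the graph of $B\pm g_P$ for a $2$-form $B$ and a metric $g_P$, and $\pi:(C_\pm,\pm\la\,,\ra)\to(TP,g_P)$ is an isometry. The form $H=H_0+dB$ is closed. For sections $p$ of $C_+$ and $q$ of $C_-$ one has \cite{Gu,GFS}
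\begin{equation}\label{bismut}
\tilde\nabla^+_{\pi q}\pi p=\pi[q,p]_+,\qquad \tilde\nabla^-_{\pi p}\pi q=\pi[p,q]_-,
\end{equation}
where the subscripts denote the components in $C_\pm$. If $p'$ is another section of $C_+$, then \eqref{leibniz} and \eqref{bismut} give
\begin{equation}\label{key}
g_P(\tilde\nabla^+_{\pi q}\pi p,\pi p')=\la q,[p,p']\ra .
\end{equation}
They also show that a section of $C_\pm$ whose bracket preserves $C_+$ projects to a $\tilde\nabla^\pm$-parallel vector field.

\section{The three-sphere bundles over the four-sphere}\label{s:bundles}

Fix integers $n,l\ge1$ and put
\[
(s_0,s_1,s_2)=(n,\,n+l,\,0),\qquad (k_0,k_1,k_2)=(-n-l,\,n,\,l),\qquad c=n+l+1.
\]
Then
\begin{equation}\label{sums}
\sum k_j=0,\qquad\sum k_js_j=0,\qquad S:=\sum k_js_j^2=nl(n+l).
\end{equation}
Let $G=SU(2)^3$, with elements $(g_0,g_1,g_2)$ and Maurer--Cartan forms $\theta_j=g_j^{-1}dg_j=\theta_j^ae_a$. For $v\in\su(2)\otimes\C$, let $v_j$ be the corresponding left invariant vector field on the $j$-th factor. For $y\in\R^3$ put $h(y)=\sum y_j(e_3)_j$. The field $o=h(1,1,1)$ generates a circle $\Delta$ of right translations. Define
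\[
\tilde P=(G\times\R_\psi)/\mathbb Z\ \times\ (0,\infty)_t,\qquad P^\circ=\tilde P/\Delta,
\]
where the generator of $\mathbb Z$ acts by $(g_j,\psi)\mapsto((-1)^{s_j}g_j,\psi+2\pi)$.

We compactify $P^\circ$ with two charts. The first is
\[
P_0=\big((G\times\R_\psi)/\mathbb Z\times\su(2)\big)/SU(2),\qquad (g_j,\psi,x)\cdot u=(g_ju,\psi,\Ad_{u^{-1}}x),
\]
into which $P^\circ$ embeds by $x=te_3$. The second is $P_\infty=(G/\Delta)\times\C$, into which $P^\circ$ embeds by
\begin{equation}\label{chartinf}
\tilde g_j=g_j\exp(-s_j\psi e_3),\qquad z=e^{-t+i\psi}.
\end{equation}
Let $P=P_0\cup P_\infty$. The group $SU(2)\times SU(2)$ acts on $P$ by left multiplication on $g_0$ and $g_1$. Let $K$ be its diagonal subgroup and put
\[
M_{n,l}=P/K.
\]

\begin{lemma}\label{l:top}
The action of $K$ is free, and $M_{n,l}$ is the $S^3$-bundle over $S^4$ with clutching function $v\mapsto u^{n+l}vu^{-n}$, $u\in S^3$. The total space of any linear $S^3$-bundle over $S^4$ with Euler number $\pm l\neq0$ is diffeomorphic to $M_{n,l}$ for infinitely many $n\ge1$.
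\end{lemma}

\begin{proof}
Put $w=\Ad_{g_2}e_3\in S^2$. Since $s_2=0$, the group $SU(2)\times SU(2)$ acts freely on the two charts, with quotients $S^1\times\R^3$ and $S^2\times\C$. The map $(e^{i\psi}/\cosh t,\ w\tanh t)$ identifies their union with $S^4\subset\C\oplus\R^3$. Thus $P$ is the fibre product of two principal $SU(2)$-bundles over $S^4$, indexed by $j=0,1$.

The $j$-th bundle has the section $g_jg_2^{-1}=\exp(s_j\psi e_3)$ over $S^1\times\R^3$ and the section $\tilde g_jg_2^{-1}=1$ over $S^2\times\C$. The transition function on $S^1\times S^2$ is $\exp(-s_j\psi e_3)\exp(s_j\psi w)$, up to inversion and conjugation. With $s_j$ replaced by $1$, this map has the regular value $\mathbf i$ with a single preimage, at $\psi=\pi$. Substituting $s_j\psi$ for $\psi$ multiplies the degree by $s_j$. So the two bundles have second Chern numbers $n$ and $n+l$, up to a common sign. This proves the first claim.

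Up to orientation, every linear $S^3$-bundle with Euler number $\pm l$ has a clutching function of the stated form with $n\in\mathbb Z$. By the classification of Crowley and Escher \cite{CE}, the diffeomorphism type of the total space does not change when $n$ is replaced by $n+56\,l$.
\end{proof}

Let $\ad P$ and $V$ be the real vector bundles of ranks $3$ and $4$ over $M_{n,l}$ associated with the adjoint and the standard representations of $K$.

\begin{lemma}\label{l:tangent}
The tangent bundle of $M=M_{n,l}$ is isomorphic to $\ad P\oplus\R^4$.
\end{lemma}

\begin{proof}
The vertical bundle of $M\to S^4$ is $\ad P$, and $TS^4\oplus\R$ is trivial. Hence $\ad P\oplus\R^4$ is the orthogonal complement of a unit section of $\R\oplus TM$. As $M$ is spin, it has a $G_2$-structure, which makes $\R\oplus TM$ a bundle of octonion algebras. Multiplication by the unit section maps $TM=1^\perp$ onto its orthogonal complement.
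\end{proof}

\section{A structure with closed torsion in dimension ten}

\subsection{The ordinary differential equation}

Put
\[
N(t)=\sum k_je^{2s_jt}=ne^{2(n+l)t}+l-(n+l)e^{2nt},\qquad D(t)=\sqrt{N(t)N(-t)}.
\]
Strict convexity of the exponential gives $N(t)>0$ for $t\ne0$. By \eqref{sums}, $N(t)=2St^2+O(t^3)$. Hence $D/t^2$ is even, positive and real analytic on $\R$.

\begin{lemma}\label{l:ode}
The equation
\begin{equation}\label{ode}
\frac{\Lambda'}{1-\Lambda^2}+\frac{D'}{D}\,\Lambda=c
\end{equation}
has a solution $\Lambda:(0,\infty)\to(0,1)$ with the following properties. It extends to an odd analytic function near $t=0$. Moreover, $e^{2t}(1-\Lambda)$ is a positive analytic function of $e^{-2t}$ near $t=\infty$.
\end{lemma}

\begin{proof}
The function $tD'/D=2+O(t^2)$ is even and analytic, and \eqref{ode} reads
\[
t\Lambda'=(1-\Lambda^2)\Big(ct-\frac{tD'}{D}\Lambda\Big)=ct-2\Lambda+\text{higher order terms}.
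\]
Since $-2$ is not a positive integer, the theorem of Briot and Bouquet \cite[Section 11.1]{Hi} gives a unique analytic solution near $0$ with $\Lambda(0)=0$. It is odd by uniqueness, and $\Lambda'(0)=c/3>0$.

In terms of $Y=D\Lambda/\sqrt{1-\Lambda^2}$, equation \eqref{ode} becomes
\begin{equation}\label{odeY}
Y'=c\sqrt{D^2+Y^2},\qquad \Lambda=Y/\sqrt{D^2+Y^2}.
\end{equation}
The right-hand side of the equation for $Y$ is positive and grows linearly in $Y$. So the solution exists for all $t>0$, and $0<\Lambda<1$.

Put $r=e^{-2t}$ and $y=e^{-ct}Y$. Then $e^{-2ct}D^2=rQ(r)$ for a polynomial $Q$ with $Q(0)=nl$. Hence $0<y'=c(\sqrt{y^2+rQ}-y)\le c\sqrt{rQ}$, and $y$ increases to a finite limit $y_\infty>0$ as $t\to\infty$. The equation
\[
\frac{dy}{dr}=-\frac{c\,Q}{2(\sqrt{y^2+rQ}+y)}
\]
is analytic near $(r,y)=(0,y_\infty)$, so $y$ is analytic in $r$. The last claim follows from $1-\Lambda^2=rQ/(y^2+rQ)$.
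\end{proof}

\subsection{The $SU(3)$-structure}

On $\tilde P$ consider the complex vector fields and positive functions
\begin{equation}\label{frame}
\begin{aligned}
Z_0&=\partial_t+i\big(h(s)+\Lambda\partial_\psi\big),&\qquad N_0&=2S(1-\Lambda^2),\\
Z_1&=\textstyle\sum_j e^{s_jt}E_j,& N_1&=N(t),\\
Z_2&=\textstyle\sum_j e^{-s_jt}\bar E_j,& N_2&=N(-t).
\end{aligned}
\end{equation}
Let $\cL$ be the span of the $Z_j$, and declare $Z_j/\sqrt{N_j}$ to be a unitary frame. Put
\begin{equation}\label{structure}
\xi=\frac{\partial_\psi}{\sqrt S},\qquad \Pi=-i\sum_j\frac{Z_j\wedge\bar Z_j}{N_j},\qquad \Theta=\frac{e^{-ic\psi}}{D\sqrt{N_0}}\,Z_0\wedge Z_1\wedge Z_2 .
\end{equation}
The circle $\Delta$ fixes $Z_0$ and rotates $Z_1$ and $Z_2$ with opposite weights. So $\cL$, $\xi$, $\Pi$ and $\Theta$ descend to $P^\circ$. Let $\m\subset TP^\circ$ be the real span of $\xi$ and $\cL\oplus\bar\cL$. Let $-U_a$ and $-W_a$ be the right invariant vector fields determined by $e_a$ on the factors $j=0$ and $j=1$. The fields $U_a+W_a$ generate $K$.

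\begin{prop}\label{p:ten}
There are a metric $g_P$ and a closed $3$-form $H$ on $P^\circ$ for which $U_a$, $W_a$ and $(\m,\xi,\cL,\Theta)$ satisfy the hypotheses of Proposition \ref{p:quot}, with $\kappa_0=n+l$ and $\kappa_1=n$.
\end{prop}

\begin{proof}
\emph{Step 1. The sections.} Twist the bracket on $T\tilde P\oplus T^*\tilde P$ by
\[
H_0=-\sum k_j\,\theta_j^1\wedge\theta_j^2\wedge\theta_j^3.
\]
For a vector field $X$ on the $j$-th factor, let $X^\flat$ be its dual with respect to the bi-invariant metric. Put $\hat X=X+k_jX^\flat$ if $X$ is left invariant, and $\check X=X-k_jX^\flat$ if $X$ is right invariant. By the Maurer--Cartan equations, both sections act through the bracket as $L_X$. On the $j$-th factor,
\[
\la\hat X,\hat Y\ra=k_j(X,Y),\qquad\la\check X,\check Y\ra=-k_j(X,Y),\qquad\la\hat X,\check Y\ra=0.
\]
The sections $\partial_\pm=\partial_\psi\pm S\,d\psi$ are orthogonal, satisfy $\la\partial_\pm,\partial_\pm\ra=\pm S$, and act as $L_{\partial_\psi}$. We lift \eqref{frame} to
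\[
\bZ_0=\partial_t+S(1-\Lambda^2)dt+i\big(\hat h(s)+\Lambda\partial_-\big),\qquad
\bZ_1=\sum e^{s_jt}\hat E_j,\qquad \bZ_2=\sum e^{-s_jt}\hat{\bar E}_j .
\]
From \eqref{sums} we get
\begin{equation}\label{gram}
\la\bZ_i,\bZ_j\ra=0,\qquad\la\bZ_i,\bar\bZ_j\ra=N_j\delta_{ij},\qquad\la\bZ_j,\hat o\ra=\la\hat o,\hat o\ra=0.
\end{equation}

\emph{Step 2. Descent to $P^\circ$.} We have $\hat o=o+\alpha$ with $\alpha=\sum k_j\theta^3_j$. The $\Delta$-invariant form $B_0=\theta_2^3\wedge\alpha$ satisfies $o\lrcorner B_0=\alpha$. So the closed form $H_0+dB_0$ is basic for $\Delta$. The map $X+\beta\mapsto X+\beta-X\lrcorner B_0$ takes $\hat o$ to $o$ and changes the twist to $H_0+dB_0$. It identifies the $\Delta$-invariant sections of $\hat o^\perp/\hat o$ with the sections of $TP^\circ\oplus T^*P^\circ$, and it respects pairings and brackets. This is a special case of \cite{BCG}.

The sections $\check U_a$, $\check W_a$, $\partial_+$ and $\bZ_0$ descend in this way. So do $\chi^{-1}\bZ_1$ and $\chi\bZ_2$, where $\chi$ is a local function with $|\chi|=1$ and $o(\chi)=i\chi$.

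\emph{Step 3. The metric.} Let $C_+$ be spanned by $\check U_a$, $\partial_+$ and the real and imaginary parts of the $\bZ_j$. By \eqref{gram} and $k_0<0$, it is positive definite of rank $10$. It therefore defines a metric $g_P$ and a closed form $H$. The sections $\check W_a$ lie in $C_-$. Hence $g_P(U_a,U_b)=(n+l)\delta_{ab}$ and $g_P(W_a,W_b)=n\delta_{ab}$. Furthermore $\m=\{U_a\}^\perp$, and $(\xi,\cL,\Theta)$ is an $SU(3)$-structure on $\m$, invariant under $U_a$ and $W_a$. The brackets with $\check U_a$, $\partial_+$ and $\check W_a$ preserve $C_+$. So $U_a$ and $\xi$ are $\tilde\nabla^+$-parallel, and $W_a$ is $\tilde\nabla^-$-parallel.

\emph{Step 4. The bundle $\cL$ is parallel.} The operator $\partial_t+iL_{h(s)}$ annihilates $e^{s_jt}\hat E_j$ and $e^{-s_jt}\hat{\bar E}_j$. Using this, \eqref{leibniz} and \eqref{sums}, we find
\begin{equation}\label{invol}
[\bZ_0,\bZ_1]=[\bZ_0,\bZ_2]=0,\qquad[\bZ_1,\bZ_2]=i\hat o+2\sum k_js_j\,dt=i\hat o .
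\end{equation}
Thus the $\bZ_j$ span an isotropic subbundle over $P^\circ$ which is closed under the bracket. By \eqref{key}, $\cL$ is $\tilde\nabla^+$-parallel.

\emph{Step 5. The section $\Theta$ is parallel.} Put $\Theta_0=e^{ic\psi}\Theta$. For $q\in C_-$, formula \eqref{key} gives
\[
\tilde\nabla^+_{\pi q}\Theta_0=i\la q,\mathcal D\ra\,\Theta_0,\qquad \mathcal D=\mathrm{Im}\sum_j\frac{[\bZ_j,\bar\bZ_j]}{N_j}.
\]
Here the factors $\chi^{\mp1}$ may be omitted. Indeed, by \eqref{leibniz} they change the terms $j=1,2$ by $\mp2\,d\chi/\chi$ modulo $C_+$, and these changes cancel. Next,
\[
\mathrm{Im}[\bZ_0,\bar\bZ_0]=-2\Lambda'\partial_-,\qquad
\mathrm{Im}[\bZ_1,\bar\bZ_1]=\hat h(e^{2st}),\qquad
\mathrm{Im}[\bZ_2,\bar\bZ_2]=-\hat h(e^{-2st}),
\]
where $e^{\pm2st}$ is the vector with entries $e^{\pm2s_jt}$. The section $\hat h(e^{2st})/N_1-\hat h(e^{-2st})/N_2$ is orthogonal to $\hat o$, so it is a combination of $\hat o$ and $\hat h(s)$. Its pairing with $\hat h(s)$ is $\frac12(\log N_1N_2)'=D'/D$. Consequently
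\begin{equation}\label{moment}
S\,\mathcal D=\frac{D'}{D}\,\hat h(s)-\frac{\Lambda'}{1-\Lambda^2}\,\partial_-\pmod{\hat o}.
\end{equation}
Modulo $C_+$ we have $\hat h(s)\equiv-\Lambda\partial_-$ and $\partial_-\equiv-2S\,d\psi$. So \eqref{ode} gives $\mathcal D\equiv2c\,d\psi$. Hence $\tilde\nabla^+\Theta_0=ic\,d\psi\otimes\Theta_0$, which means that $\tilde\nabla^+\Theta=0$.
\end{proof}

\section{A compact solution with positive $\alpha'$}

We now extend the structure over the two singular orbits and determine the dilaton. Write $M=M_{n,l}$ and $M^\circ=P^\circ/K$.

\begin{prop}\label{p:smooth}
The distribution $\m$ and its $SU(3)$-structure extend smoothly to $P$, and $\m$ is everywhere complementary to the orbits of $K$.
\end{prop}

\begin{proof}
The field $\partial_\psi$ is smooth in both charts.

\emph{The chart $P_\infty$.} Let $\tilde E_j$ be the left invariant fields in the variables \eqref{chartinf}. Then $E_j=e^{is_j\psi}\tilde E_j$, and $\partial_\psi+h(s)$ is the rotation field of the $z$-plane. Therefore
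\begin{align*}
z^{-1}Z_0&=-2\partial_z-i\bar z\,\frac{1-\Lambda}{|z|^2}\,\partial_\psi,\\
\bar z^{\,n+l}Z_1&=\tilde E_1+\bar z^{\,l}\tilde E_0+\bar z^{\,n+l}\tilde E_2,\\
Z_2&=\bar{\tilde E}_2+\bar z^{\,n}\bar{\tilde E}_0+\bar z^{\,n+l}\bar{\tilde E}_1 .
\end{align*}
The squared norms of these three fields are
\[
\frac{2S(1-\Lambda^2)}{|z|^2},\qquad n-(n+l)|z|^{2l}+l|z|^{2(n+l)},\qquad l-(n+l)|z|^{2n}+n|z|^{2(n+l)}.
\]
By Lemma \ref{l:ode}, the fields are smooth and the norms are smooth and positive at $z=0$. The normalized wedge product of the three fields is $\Theta$, because $z^{-1}\bar z^{\,n+l}$ has phase $e^{-ic\psi}$.

\emph{The chart $P_0$.} For $x\in\su(2)$ put $\mathsf a=-i\ad_x$. For $v\in\su(2)\otimes\C$ let $v^{c}$ be the constant vector field on the factor $\su(2)$, and set
\[
\mathcal Z_v=v^{c}+i\sum_j\Big(\frac{e^{s_j\mathsf a}-1}{\mathsf a}\,v\Big)_j+i\,\frac{\Lambda(|x|)}{|x|}\,(x,v)\,\partial_\psi .
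\]
Since $\Lambda$ is odd, this is smooth in $x$. It is also $SU(2)$-equivariant. At $x=te_3$ the operator $\mathsf a$ has eigenvalues $0,t,-t$ on $e_3,E,\bar E$. In $TP_0$ we have $\sum_jv_j=[v,x]^c$. It follows that
\[
\mathcal Z_{e_3}=Z_0,\qquad\mathcal Z_E=\frac it\,Z_1,\qquad\mathcal Z_{\bar E}=-\frac it\,Z_2 .
\]
Hence the $\mathcal Z_v$ span $\cL$, and
\[
|\mathcal Z_v|^2=\Big(\frac{N(\mathsf a)}{\mathsf a^2}\,v,\bar v\Big)-2S\,\frac{\Lambda(|x|)^2}{|x|^2}\,|(x,v)|^2 .
\]
This Hermitian form is smooth in $x$ and equals $2S|v|^2$ at $x=0$. Up to a constant phase, $\Theta$ is $e^{-ic\psi}$ times the normalization of $\mathcal Z_{e_1}\wedge\mathcal Z_{e_2}\wedge\mathcal Z_{e_3}$. So it is smooth.

\emph{Transversality.} By \eqref{frame}, on $P^\circ$ the distribution $\m$ is the kernel of the $\su(2)$-valued form
\begin{equation}\label{zeta}
\zeta=\theta_0-\mathsf b_n\theta_1-\mathsf b_l\theta_2,\qquad
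\mathsf b_m=\diag\Big(\frac{\sinh mt}{\sinh(n+l)t},\ \frac{\sinh mt}{\sinh(n+l)t},\ \frac m{n+l}\Big).
\end{equation}
At $x=0$, the field $\partial_\psi$ and the real and imaginary parts of the $\mathcal Z_v$ span the space generated by $\partial_\psi$, the $v^c$ and the $\sum s_jv_j$. At $z=0$, the corresponding fields span the space generated by $h(s)$, the $z$-plane and the real and imaginary parts of $\tilde E_1,\tilde E_2$. Both spaces have dimension $7$. They are the kernels of \eqref{zeta} with $\mathsf b_m$ replaced by its limit at $t=0$ and at $t=\infty$, the latter in the variables $\tilde g_j$.

On the generator of $K$ determined by $v\in\su(2)$, the form $\zeta$ takes the value
\begin{equation}\label{zetaK}
\pm(I-\mathsf b_n\mathsf R)\Ad_{g_0^{-1}}v,\qquad\mathsf R=\Ad_{g_1^{-1}g_0}\in SO(3).
\end{equation}
The operator norm of $\mathsf b_n$ is $n/(n+l)<1$. So $I-\mathsf b_n\mathsf R$ is invertible for all $t\in[0,\infty]$.
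\end{proof}

Thus $\m$ defines a smooth connection $A$ on $P\to M$, and \eqref{phi} defines a smooth $G_2$-structure $\varphi$ on $M$.

\begin{prop}\label{p:dilaton}
There is a smooth non-constant function $f$ on $M$ with $d(e^{-f}*\varphi)=0$. On $M^\circ$ it is given by
\begin{equation}\label{dilaton}
e^{-f}=\frac{\sinh^2(n+l)t}{D\sqrt{1-\Lambda^2}}\ \exp\Big(-c\int\Lambda\,dt\Big)\det(I-\mathsf b_n\mathsf R).
\end{equation}
Furthermore, $\lambda=c/\sqrt S$.
\end{prop}

\begin{proof}
Put $\varrho=D\sqrt{1-\Lambda^2}\,\exp(-c\int\Lambda\,dt)$. Let $\nu$ be the measure on $\tilde P$ given by $\varrho\,dt\,d\psi$ times the Haar measure of $G$. Let $\delta$ be the transpose of $d$ with respect to $\nu$, acting on multivector fields. Explicitly,
\[
\delta(X_1\wedge\dots\wedge X_p)=\sum_i(-1)^i(\dv X_i)\,X_{(i)}+\sum_{i<j}(-1)^{i+j}[X_i,X_j]\wedge X_{(ij)},
\]
where $X_{(i)}$ and $X_{(ij)}$ are the products with the indicated factors omitted. Define $f$ on $M^\circ$ by requiring that the push-forward of $\nu$ be $e^{-f}vol_g$. Testing against forms pulled back from $M^\circ$ shows that the projection of invariant multivector fields intertwines $\delta$ with the transpose of $d$ for $e^{-f}vol_g$. So $d(e^{-f}*\varphi)=0$ will follow if $\delta\varphi^\sharp=0$ modulo $o$.

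The fields $Z_1$, $Z_2$ and $\partial_\psi$ are divergence free. Write $\Theta=uZ_0\wedge Z_1\wedge Z_2$. Then $\varrho u$ is a constant multiple of $\exp(-ic\psi-c\int\Lambda\,dt)$, which $Z_0$ annihilates. Hence $\dv(uZ_0)=0$, and \eqref{invol} gives $\delta\Theta=0$ modulo $o$.

By \eqref{ode} we have $(\log(\varrho/N_0))'=(1-\Lambda^2)D'/D$. So $\dv(Z_0/N_0)=D'/(2SD)$. With \eqref{moment} and \eqref{ode} we obtain, modulo $o$,
\begin{equation}\label{deltaPi}
\delta\Pi=-\pi(\mathcal D)+\frac{D'}{SD}\big(h(s)+\Lambda\partial_\psi\big)=\frac cS\,\partial_\psi=\frac c{\sqrt S}\,\xi .
\end{equation}
Since $\xi$ is divergence free and preserves $\Pi$, it follows that $\delta(\xi\wedge\Pi)=-\xi\wedge\delta\Pi=0$ modulo $o$. Thus $d*\varphi=df\wedge*\varphi$ on $M^\circ$. The Lee form of $\varphi$ is smooth on $M$ and equals $df$ on the connected dense set $M^\circ$. As $M$ is simply connected, $f$ extends smoothly.

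Up to a constant, $e^{-f}$ is the value of $\nu$ on $o$, an orthonormal frame of $\m$, and the generators of $K$. The contraction of $\nu$ with the first eight of these vectors is a multiple of $\zeta^1\wedge\zeta^2\wedge\zeta^3$. Evaluating it on $(e_1)_0,(e_2)_0,(e_3)_0$ shows that the factor is a constant times $\varrho\,N_0^{-1}D^{-2}\sinh^2(n+l)t$. Now \eqref{zetaK} gives \eqref{dilaton}. For fixed $t$, the determinant takes different values at $\mathsf R=I$ and $\mathsf R=\diag(-1,-1,1)$. So $f$ is not constant.

Finally, let $\eta$ be the $1$-form dual to $\xi$ on $M^\circ$. By Propositions \ref{p:quot} and \ref{p:ten}, $\xi$ and $\cL$ are $\nabla^+$-parallel. In particular $\xi\lrcorner T=d\eta$. By \eqref{invol} the isotropic bundle $\cL$ is involutive, so $T$ vanishes on $\Lambda^3\cL$. Hence, by \eqref{phi} and \eqref{deltaPi},
\[
\lambda=(T,\varphi)=d\eta(\Pi)=\eta(\delta\Pi)=c/\sqrt S.\qedhere
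\]
\end{proof}

We can now prove the main result.

\begin{thrm}\label{t:main}
Let $n,l\ge1$ and $\alpha'>0$. The manifold $M_{n,l}$ carries a smooth solution of the heterotic $G_2$ system \eqref{anom}, \eqref{g2sys} with non-constant dilaton, with $dT\neq0$, and with a non-flat gauge instanton of structure group $SU(2)$. The holonomy of $\nabla^+$ is contained in $SU(3)$, and
\begin{equation}\label{cosm}
\alpha'\lambda^2=\frac{8(n+l+1)^2}{n(n+l)} .
\end{equation}

Consequently, for every $\alpha'>0$, the total space of every linear $S^3$-bundle over $S^4$ with non-zero Euler class carries infinitely many pairwise non-isomorphic solutions with these properties.
\end{thrm}

\begin{proof}
By Propositions \ref{p:smooth} and \ref{p:dilaton}, the fields $\varphi$, $A$ and $f$ are smooth on $M$ and satisfy the first two equations in \eqref{g2sys}. The torsion \eqref{torsion} is then smooth as well. By uniqueness, on $M^\circ$ it is the torsion found in Proposition \ref{p:quot}. Propositions \ref{p:quot} and \ref{p:ten} show that on $M^\circ$ the $SU(3)$-structure is $\nabla^+$-parallel and
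\begin{equation}\label{bianchi}
F^a\in\su(3)\subset\mathfrak g_2,\qquad dT=-l\,F^a\wedge F^a .
\end{equation}
By continuity these statements hold on $M$.

Using Lemma \ref{l:tangent}, choose an isometry $TM\cong\ad P\oplus\R^4$. Let $\nabla$ be the connection that $A$ induces on this bundle, and let the gauge connection be the one that $A$ induces on $\ad P\oplus V$. Both are $G_2$-instantons. The contributions of $\ad P$ to the two traces cancel, and $V$ contributes $\frac12F^a\wedge F^a$. So
\[
\Tr(R\wedge R)-\Tr(F^A\wedge F^A)=-\tfrac12F^a\wedge F^a,
\]
and \eqref{bianchi} is the anomaly cancellation condition with $\alpha'=8l$. Since $\lambda^2=c^2/S$, we get \eqref{cosm}. Multiplying $g$, $T$ and $\alpha'$ by the same positive constant gives every $\alpha'>0$ and leaves $\alpha'\lambda^2$ unchanged.

The closed form $e^{-f}*\varphi$ is exact, because $H^4(M,\R)=0$. On the other hand,
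\[
\int_MT\wedge e^{-f}*\varphi=\lambda\int_Me^{-f}vol_g\neq0 .
\]
Hence $dT\ne0$, and $A$ is not flat by \eqref{bianchi}.

The right-hand side of \eqref{cosm} equals $8\big(1+\frac{l+1}n\big)\big(1+\frac1{n+l}\big)$, which decreases strictly with $n$. The last statement therefore follows from Lemma \ref{l:top}.
\end{proof}

One may also use the gauge bundle $\ad P\oplus V^{\oplus l}$, with $\alpha'=8$ before rescaling. Since $H^4(M_{n,l},\mathbb Z)=\mathbb Z_l$, the classes $\frac12p_1$ of the gauge bundle and of the tangent bundle then agree in integral cohomology.

\section{Solutions on exotic spheres}\label{s:spheres}

\subsection{Seven dimensional solutions}

The manifolds $M_{n,1}$ are homeomorphic to $S^7$ \cite{Mi}. Their Eells--Kuiper invariant is $\pm n(n+1)/56$ modulo $1$, and they realize the standard sphere and ten of the fourteen unoriented exotic $7$-spheres \cite{EK}. The first of them, $M_{1,1}$, is the Gromoll--Meyer sphere \cite{GM}.

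\begin{thrm}\label{t:spheres}
Let $\Sigma$ be a Milnor sphere and let $\alpha'>0$. There is an $SU(2)$-bundle over $\Sigma$ on which the heterotic $G_2$ system has infinitely many non-isomorphic solutions with non-constant dilaton and
\[
R=0,\qquad dT=-\frac{\alpha'}4\Tr(F^A\wedge F^A)\neq0 .
\]
For $\Sigma\cong M_{n,1}$ and $\alpha'=8$, the $G_2$-structure and the instanton are given by \eqref{phi}, \eqref{frame}, \eqref{structure} and \eqref{zeta}, where
\begin{equation}\label{explicit}
\Lambda=\frac{(n+1)\coth(n+1)t-\coth t}{n}.
\end{equation}
The dilaton is given by
\[
e^{-f}=\Big(\frac{\sinh t}{\sinh(n+1)t}\Big)^{2/n}\,\frac{\det(I-\mathsf b_n\mathsf R)}{1-\Lambda^2}.
\]
\end{thrm}

\begin{proof}
Since $\pi_6(SO(7))=0$, the tangent bundle of $\Sigma$ is trivial. So in the proof of Theorem \ref{t:main} we may take $\nabla$ flat and use the gauge bundle $V$. There are only twelve $SU(2)$-bundles over $\Sigma$, because $\pi_6(S^3)=\mathbb Z_{12}$. One of them therefore occurs for infinitely many $n$ with $M_{n,1}\cong\Sigma$.

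It remains to check the formulas. As $\sum k_j=0$, we have $D^2=4\sum_{i<j}k_ik_j\sinh^2(s_i-s_j)t$. For $l=1$ this is
\[
D^2=4\big(n\sinh^2(n+1)t-n(n+1)\sinh^2t-(n+1)\sinh^2nt\big).
\]
Put $Y=2\big((n+1)\sinh t\,\cosh(n+1)t-\cosh t\,\sinh(n+1)t\big)$. Expanding $\sinh nt$ as the hyperbolic sine of the difference $(n+1)t-t$, we find
\[
D^2+Y^2=4n^2\sinh^2t\,\sinh^2(n+1)t,\qquad Y'=2n(n+2)\sinh t\,\sinh(n+1)t .
\]
So $Y$ solves \eqref{odeY} with $c=n+2$, and the corresponding $\Lambda$ is \eqref{explicit}. This function is analytic and vanishes at $t=0$, so it is the solution of Lemma \ref{l:ode}. Finally,
\[
D=2n\sinh t\,\sinh(n+1)t\,\sqrt{1-\Lambda^2},\qquad \int\Lambda\,dt=\frac1n\log\frac{\sinh(n+1)t}{\sinh t}.
\]
Substituting these in \eqref{dilaton} gives the dilaton, up to an additive constant.
\end{proof}

On the Gromoll--Meyer sphere the formulas reduce to $\Lambda=\tanh t$ and, up to a constant factor, $e^{-f}=\det(I-\mathsf b_1\mathsf R)$.

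\subsection{Eight dimensional solutions}

The constant $\lambda$ can be absorbed into a dilaton which is linear along one more direction.

\begin{cor}
Let $M$ carry one of the solutions of Theorem \ref{t:main} or Theorem \ref{t:spheres}. Give $\R_\tau\times M$ the product metric, and pull back the flux and both connections. For a suitable sign, the function $f\pm\lambda\tau$ completes these data to a complete solution of the Strominger system \eqref{sup}, \eqref{anom} with $\alpha'>0$. This solution satisfies the heterotic equations of motion.
\end{cor}

\begin{proof}
Identify the half-spinors of $\R\times M$ with the spinors of $M$, so that Clifford multiplication by $X\in TM$ corresponds to $\partial_\tau\cdot X$. The spinor $\epsilon$ of $\varphi$ is $\nabla^+$-parallel and is annihilated by $F^A$ and $R$. The anomaly cancellation condition is unchanged. By \eqref{Taction} we have $(df+T)\cdot\epsilon=\lambda'\epsilon$ on $M$, with $\lambda'=\pm\lambda$. On the product this becomes
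\[
\partial_\tau\cdot(df+\lambda'd\tau+T)\cdot\epsilon=\lambda'\epsilon-\lambda'\epsilon=0,
\]
which is the second equation in \eqref{sup}. Since $R$ is an instanton, the equations of motion follow from \cite{Iv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG} L. \'Alvarez-C\'onsul, A. De Arriba de La Hera, M. Garcia-Fernandez, \emph{$(0,2)$ mirror symmetry on homogeneous Hopf surfaces}, arXiv:2012.01851.

\bibitem{BH} D. Baraglia, P. Hekmati, \emph{Transitive Courant algebroids, string structures and T-duality}, Adv. Theor. Math. Phys. \textbf{19} (2015), 613--672.

\bibitem{BFM} V. del Barco, U. Fowdar, A.J. Moreno, \emph{Isometric solutions to the heterotic $G_2$-system}, arXiv:2605.05970.

\bibitem{BGP} S.W. Beck, J.B. Gutowski, G. Papadopoulos, \emph{Geometry and supersymmetry of heterotic warped flux AdS backgrounds}, JHEP \textbf{1507} (2015), 152.

\bibitem{BCS} D.S. Berman, M. Cederwall, T. Schettini Gherardini, \emph{Curvature of an exotic 7-sphere}, arXiv:2410.01909.

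\bibitem{BGK} C.P. Boyer, K. Galicki, J. Koll\'ar, \emph{Einstein metrics on spheres}, Ann. of Math. \textbf{162} (2005), 557--580.

\bibitem{BCG} H. Bursztyn, G.R. Cavalcanti, M. Gualtieri, \emph{Reduction of Courant algebroids and generalized complex structures}, Adv. Math. \textbf{211} (2007), 726--765.

\bibitem{CGT} A. Clarke, M. Garcia-Fernandez, C. Tipler, \emph{T-dual solutions and infinitesimal moduli of the $G_2$-Strominger system}, Adv. Theor. Math. Phys. \textbf{26} (2022), 1669--1704.

\bibitem{CE} D. Crowley, C.M. Escher, \emph{A classification of $S^3$-bundles over $S^4$}, Differential Geom. Appl. \textbf{18} (2003), 363--380.

\bibitem{EK} J. Eells, N.H. Kuiper, \emph{An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. \textbf{60} (1962), 93--110.

\bibitem{FIUVas} M. Fern\'andez, S. Ivanov, L. Ugarte, D. Vassilev, \emph{The quaternionic Heisenberg group and heterotic string solutions with non-constant dilaton in dimensions 7 and 5}, Commun. Math. Phys. \textbf{339} (2015), 199--219.

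\bibitem{FIUV} M. Fern\'andez, S. Ivanov, L. Ugarte, R. Villacampa, \emph{Compact supersymmetric solutions of the heterotic equations of motion in dimensions 7 and 8}, Adv. Theor. Math. Phys. \textbf{15} (2011), 245--284.

\bibitem{FGM} A. Fino, G. Grantcharov, J. Medel, \emph{New solutions to the $G_2$ Hull--Strominger system via torus fibrations over K3 orbifolds}, arXiv:2601.20813.

\bibitem{FI1} Th. Friedrich, S. Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. \textbf{6} (2002), 303--336.

\bibitem{FI2} Th. Friedrich, S. Ivanov, \emph{Killing spinor equations in dimension 7 and geometry of integrable $G_2$-manifolds}, J. Geom. Phys. \textbf{48} (2003), 1--11.

\bibitem{GS} M. Galdeano, L. Stecker, \emph{The heterotic $G_2$ system with reducible characteristic holonomy}, arXiv:2403.00084.

\bibitem{GFS} M. Garcia-Fernandez, J. Streets, Generalized Ricci flow, University Lecture Series \textbf{76}, Amer. Math. Soc., 2021.

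\bibitem{GM} D. Gromoll, W. Meyer, \emph{An exotic sphere with nonnegative sectional curvature}, Ann. of Math. \textbf{100} (1974), 401--406.

\bibitem{Gu} M. Gualtieri, \emph{Branes on Poisson varieties}, in: The many facets of geometry, Oxford Univ. Press, 2010, 368--394.

\bibitem{Hi} E. Hille, Ordinary differential equations in the complex domain, Wiley, New York, 1976.

\bibitem{Iv} S. Ivanov, \emph{Heterotic supersymmetry, anomaly cancellation and equations of motion}, Phys. Lett. \textbf{B 685} (2010), 190--196.

\bibitem{LV} \emph{Large volume solutions of the heterotic system in dimension seven}, arXiv:2612.12204.

\bibitem{LS} J.D. Lotay, H.N. S\'a Earp, \emph{The heterotic $G_2$ system on contact Calabi--Yau 7-manifolds}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 907--943.

\bibitem{Mi} J. Milnor, \emph{On manifolds homeomorphic to the 7-sphere}, Ann. of Math. \textbf{64} (1956), 399--405.

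\bibitem{OG} X. de la Ossa, M. Galdeano, \emph{Families of solutions of the heterotic $G_2$ system}, arXiv:2111.13221.

\bibitem{OLS} X. de la Ossa, M. Larfors, E.E. Svanes, \emph{The infinitesimal moduli space of heterotic $G_2$ systems}, Commun. Math. Phys. \textbf{360} (2018), 727--775.

\bibitem{SV} P. \v Severa, F. Valach, \emph{Courant algebroids, Poisson--Lie T-duality, and type II supergravities}, Commun. Math. Phys. \textbf{375} (2020), 307--344.

\bibitem{Str} A. Strominger, \emph{Superstrings with torsion}, Nuclear Phys. \textbf{B 274} (1986), 253--284.

\bibitem{Wi} E. Witten, \emph{Global gravitational anomalies}, Commun. Math. Phys. \textbf{100} (1985), 197--229.

\end{thebibliography}
\end{document}
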